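\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}{Corollary}
\newtheorem{mrem}{Remark}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\title{\bf A short proof of the Liouville theorem for the fractional Lane--Emden equation on a half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the Green's function of $(-\Delta)^{\alpha/2}$ in $\R^n_+$. Chen, Fang, and Yang proved that
$$u(x)=\int_{\R^n_+}G(x,y)u^p(y)\,dy,\qquad 1<p\le\frac{n+\alpha}{n-\alpha},$$
has no locally bounded positive solution, and that local $L^{2n/(n-\alpha)}$ integrability suffices at the critical exponent. We prove the full statement with one application of the {\em method of moving spheres}, the centers lying outside the half space. Sending the center to infinity along oblique lines gives $u(x)\le u(y)$ whenever $x_n<y_n$, which makes the integral diverge. The proof needs no case distinction, iteration, blow-up analysis, or regularity theory.
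\end{abstract}

\section{Introduction}

For $n\ge3$ and $0<\alpha<2$, the fractional Laplacian acts on test functions by
$$(-\Delta)^{\alpha/2}\varphi(x)=C_{n,\alpha}\,P.V.\int_{\R^n}\frac{\varphi(x)-\varphi(y)}{|x-y|^{n+\alpha}}\,dy,$$
and by duality on the class $\mathcal L_{\alpha/2}$ of functions $u$ with $(1+|x|)^{-n-\alpha}u\in L^1(\R^n)$. On $\R^n_+=\{x_n>0\}$, the Dirichlet problem
\begin{equation}\label{pde}
(-\Delta)^{\alpha/2}u=u^p\ \mbox{ in }\R^n_+,\qquad u=0\ \mbox{ in }\R^n\setminus\R^n_+
\end{equation}
corresponds to the integral equation
\begin{equation}\label{ie}
u(x)=\int_{\R^n_+}G(x,y)u^p(y)\,dy .
\end{equation}
The Green's function is explicit (\cite{BGR}; see \cite[Section 3]{FW}). With a constant $\kappa=\kappa(n,\alpha)>0$,
\begin{equation}\label{green}
G(x,y)=H(|x-y|^2,4x_ny_n),\qquad
H(s,t)=\kappa\int_0^t\frac{\eta^{\alpha/2-1}}{(s+\eta)^{n/2}}\,d\eta .
\end{equation}

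Our purpose is to give a short proof of the following Liouville theorem.

\begin{mthm}\label{main}
Let $1<p\le\frac{n+\alpha}{n-\alpha}$, and let $u\ge0$ be a solution of (\ref{ie}) that belongs to $L^{\frac{2n}{n-\alpha}}$ on every bounded subset of $\R^n_+$. Then $u\equiv0$.
\end{mthm}

This contains the main result of Chen, Fang, and Yang \cite[Theorem 6]{CFY}, which has the same hypothesis at the critical exponent and assumes local boundedness below it. We also recover their corollary for the Dirichlet problem, without its growth condition (for classical solutions, compare \cite{CLZ,LXYZ}).

\begin{mcor}\label{cor}
Let $1<p\le\frac{n+\alpha}{n-\alpha}$. If $u\in\mathcal L_{\alpha/2}$ is a nonnegative, locally bounded distributional solution of (\ref{pde}), then $u=0$ almost everywhere.
\end{mcor}

\begin{mrem}
i) As in the proofs in \cite{CFY}, local hypotheses hold up to the boundary. The theorem is false otherwise; see Remark \ref{sharp}.

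ii) In \cite{CFY}, $H$ is written as $As^{(\alpha-n)/2}(1-BI)$, where
$$I(s,t)=\int_0^{s/t}\Big(\frac{s-tb}{s+t}\Big)^{\frac{n-2}{2}}\frac{db}{b^{\alpha/2}(1+b)} .$$
This agrees with (\ref{green}), because both expressions vanish as $t\to0$ and
$\partial_tI=-c\,s^{(n-\alpha)/2}t^{\alpha/2-1}(s+t)^{-n/2}$.
\end{mrem}

The proof in \cite{CFY} moves planes three times: in the normal direction for globally integrable solutions, and in tangential directions for Kelvin transforms in the critical and in the subcritical case. This leaves solutions of the form $u(x_n)$, which are excluded by iterating lower bounds. The proofs of Chen, Li, and Li \cite{CLL} and of Chen, Li, and Zhang \cite{CLZ}, for classical solutions of (\ref{pde}), also pass through $u=u(x_n)$. Dai and Qin \cite{DQ1} treat subcritical exponents with spheres about one boundary point, followed by a bootstrap of lower bounds; see \cite{DQ2} for extensions of that method.

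The closest work is that of Li and Lin \cite{LL} on a second order equation, from which we take the idea of centering the spheres below the boundary. They use the centers $(0,\dots,0,-R)$ to obtain $\partial u/\partial x_n>0$. They finish with a blow-up argument and the classification of solutions in $\R^n$. Li, Xu, Yang, and Zhuo \cite{LXYZ} carry out this plan for classical solutions of (\ref{pde}).

Our main observation is that the second half of this plan is unnecessary. Any two points with $x_n<y_n$ lie on a line that enters the lower half space, and letting the center recede along that line gives $u(x)\le u(y)$. A positive solution is therefore bounded away from zero on a whole half space, over which $G(x,\cdot)$ is not integrable. In addition, we move the spheres directly in (\ref{ie}), using only the lower semicontinuity supplied by Fatou's lemma. Thus unbounded solutions require no extra work.

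The remaining ingredients are known. The estimate on small sets comes from the integral method of Chen, Li, and Ou \cite{CLO}, whose version for spheres is due to Li \cite{Li}. Lemma \ref{kernel} is a spherical form of the reflection inequalities of Berchio, Gazzola, and Weth \cite{BGW}, which were applied to half space problems in \cite{RW,FW,CFY}. Sending a center to infinity is the device behind the calculus lemmas of Li and Zhu \cite{LZ}. The only result quoted in the proof of Theorem \ref{main} is the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LiLo}:
\begin{equation}\label{hls}
\big\|\,|\cdot|^{\alpha-n}*g\big\|_{L^{\frac{2n}{n-\alpha}}(\R^n)}\le C\|g\|_{L^{\frac{2n}{n+\alpha}}(\R^n)} .
\end{equation}

Section 2 contains the whole proof of Theorem \ref{main}. Section 3 derives Corollary \ref{cor}.

\section{Non-existence for the Integral Equation}

Suppose that $u$ satisfies the hypotheses of Theorem \ref{main} and does not vanish almost everywhere. We define $u$ at every point of $\R^n_+$ by the right side of (\ref{ie}), allowing the value $+\infty$. We extend $u$ and $G$ by zero, so that $G(x,y)=H(|x-y|^2,4x_n^+y_n^+)$. Then $u$ is positive in $\R^n_+$ and finite almost everywhere. By Fatou's lemma, it is lower semicontinuous in $\R^n$.

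\subsection{The Green's Function under Inversions}

From (\ref{green}) we read off
\begin{equation}\label{H}
H(cs,ct)=c^{\frac{\alpha-n}{2}}H(s,t),\qquad
\frac{2\kappa}{\alpha}\frac{t^{\alpha/2}}{(s+t)^{n/2}}\le H(s,t)\le Cs^{\frac{\alpha-n}{2}} .
\end{equation}
For fixed $t>0$, the lower bound is of order $s^{-n/2}$ at infinity. Hence, for $x\in\R^n_+$ and $a>0$,
\begin{equation}\label{div}
\int_{\{y_n>a\}}G(x,y)\,dy\ge\int_{\{y_n>a\}}H(|x-y|^2,4ax_n)\,dy=\infty .
\end{equation}

Fix a center $z$ with $z_n<0$, and write $x=z+r\theta$, $y=z+\rho\omega$ with $r,\rho>0$ and $|\theta|=|\omega|=1$. For $\lambda>0$, set
$$x^\lambda=z+\frac{\lambda^2}{r}\theta,\qquad B_\lambda=\{x:0<r<\lambda\},\qquad \Sigma_\lambda=B_\lambda\cap\R^n_+ .$$
The inversion $y\mapsto y^\lambda$ is a reflection in $\log\rho$, so it preserves the measure $d\mu(y)=\rho^{-n}dy$. We make the usual Emden--Fowler substitution
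$$v(x)=r^{\frac{n-\alpha}{2}}u(x),\qquad F(x)=r^\sigma v^p(x),\qquad \sigma=\frac{n+\alpha-p(n-\alpha)}{2}\ge0 .$$
By the homogeneity in (\ref{H}), equation (\ref{ie}) becomes
\begin{equation}\label{v}
v(x)=\int_{\R^n}\Gamma(x,y)F(y)\,d\mu(y),\qquad \Gamma(x,y)=H\big(d(x,y),h(x)h(y)\big),
\end{equation}
where
$$d(x,y)=\frac{|x-y|^2}{r\rho}=\frac r\rho+\frac\rho r-2\theta\cdot\omega,\qquad
h(x)=\frac{2x_n^+}{r}=2\Big(\theta_n-\frac{|z_n|}{r}\Big)^+ .$$
Both $h$ and $r^\sigma$ are nondecreasing along rays from $z$. We shall show that $v$ is too.

\begin{lem}\label{kernel}
For distinct $x\in\Sigma_\lambda$ and $y\in B_\lambda$, let $K(x,y)=\Gamma(x^\lambda,y^\lambda)-\Gamma(x,y^\lambda)$. Then

(i) $0\le K(x,y)\le C\,d(x,y)^{\frac{\alpha-n}{2}}$, and $K(x,y)>0$ if $y^\lambda\in\R^n_+$;

(ii) $\Gamma(x,y)-\Gamma(x^\lambda,y)\le K(x,y)$.
\end{lem}

\noindent\textbf{Proof.} Put $s=d(x,y)=d(x^\lambda,y^\lambda)$ and $s'=d(x^\lambda,y)=d(x,y^\lambda)$. Then
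$$s'-s=\frac{(\lambda^2-r^2)(\lambda^2-\rho^2)}{\lambda^2r\rho}>0 .$$
Let $a,a',b,b'$ be the values of $h$ at $x,x^\lambda,y,y^\lambda$, so that $0<a\le a'$ and $0\le b\le b'$. We have $K=H(s,a'b')-H(s',ab')$. Since $H$ increases in $t$, and the integrand in (\ref{green}) strictly decreases in $s$, part (i) follows from (\ref{H}). The same two facts give
$$H(s',ab')-H(s',a'b)\le H(s',a'b')-H(s',ab)\le H(s,a'b')-H(s,ab).$$
Rearranging the outer terms gives (ii). \hfill$\Box$

\begin{lem}\label{diff}
If $x\in\Sigma_\lambda$ and $v(x^\lambda)<\infty$, then
\begin{equation}\label{key}
v(x)-v(x^\lambda)\le\int_{B_\lambda}K(x,y)\,\rho^\sigma\big[v^p(y)-v^p(y^\lambda)\big]\,d\mu(y).
\end{equation}
\end{lem}

\noindent\textbf{Proof.} In (\ref{v}), map the exterior of $B_\lambda$ onto $B_\lambda$ by the inversion. This gives
$$v(x)-v(x^\lambda)=\int_{B_\lambda}\Big\{\big[\Gamma(x,y)-\Gamma(x^\lambda,y)\big]F(y)-K(x,y)F(y^\lambda)\Big\}\,d\mu(y),$$
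where the negative part of the integrand is integrable because $v(x^\lambda)<\infty$. Now use Lemma \ref{kernel} and $F(y^\lambda)\ge\rho^\sigma v^p(y^\lambda)$. \hfill$\Box$

\subsection{Monotonicity along Rays}

\begin{pro}\label{mono}
For every $\lambda>0$, the set
$$\Sigma_\lambda^-=\{x\in B_\lambda: v(x)>v(x^\lambda)\}$$
is empty.
\end{pro}

\noindent\textbf{Proof.} Note that $\Sigma^-_\lambda\subset\Sigma_\lambda$, and that (\ref{key}) applies at each point of $\Sigma_\lambda^-$.

\medskip
\emph{Step 1. If $|\Sigma_\lambda^-|=0$, then $\Sigma_\lambda^-$ is empty and $v(x)<v(x^\lambda)$ a.e.\ in $\Sigma_\lambda$.}

Under this assumption the integrand in (\ref{key}) is nonpositive almost everywhere. It is negative on the open set
$$\{y\in B_\lambda:\ y_n<0<(y^\lambda)_n\},$$
where $K>0$ and $v(y)=0<v(y^\lambda)$. Because $z_n<0$, this set contains $z+\varepsilon e_n$ for small $\varepsilon>0$. So $v(x)<v(x^\lambda)$ for every $x\in\Sigma_\lambda$ with $v(x^\lambda)<\infty$, which proves both claims.

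\medskip
\emph{Step 2. For each $R>0$ there is $\delta>0$ such that $\Sigma_\lambda^-$ is empty whenever $\lambda\le R$ and $|\Sigma_\lambda^-|<\delta$.}

Let $w(x)=v(x)-v(x^\lambda)$ on $\Sigma_\lambda^-$. The bracket in (\ref{key}) is at most $pv^{p-1}w$ on $\Sigma_\lambda^-$ and is nonpositive elsewhere. Since $|z_n|<r,\rho<R$ on $\Sigma_R$, Lemma \ref{kernel}(i) gives
$$0<w(x)\le C\int_{\Sigma_\lambda^-}\frac{v^{p-1}(y)w(y)}{|x-y|^{n-\alpha}}\,dy,\qquad x\in\Sigma_\lambda^-,$$
with $C$ independent of $\lambda\le R$. Put $q=\frac{2n}{n-\alpha}$. By (\ref{hls}) and H\"older's inequality,
$$\|w\|_{L^q(\Sigma_\lambda^-)}\le C\|v^{p-1}\|_{L^{n/\alpha}(\Sigma_\lambda^-)}\|w\|_{L^q(\Sigma_\lambda^-)} .$$
Here $w\le v\in L^q(\Sigma_R)$. Also $v^{p-1}\in L^{n/\alpha}(\Sigma_R)$, because $(p-1)n/\alpha\le q$. Hence, for $\delta$ small, $|\Sigma_\lambda^-|<\delta$ implies $C\|v^{p-1}\|_{L^{n/\alpha}(\Sigma_\lambda^-)}<1$. This forces $|\Sigma_\lambda^-|=0$, and Step 1 applies.

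\medskip
\emph{Step 3. The set $\Lambda=\{\lambda>0:\Sigma_\lambda^-=\emptyset\}$ equals $(0,\infty)$.}

It contains every $\lambda\le|z_n|$, since then $\Sigma_\lambda$ is empty. It remains to show that $\Lambda$ is closed and open in $(0,\infty)$. Let $\lambda_j\to\lambda>0$.

Suppose that all $\lambda_j\in\Lambda$, and let $x\in B_\lambda$. The points $\xi_j=(x^\lambda)^{\lambda_j}$ tend to $x$, lie in $B_{\lambda_j}$ for large $j$, and satisfy $(\xi_j)^{\lambda_j}=x^\lambda$. By lower semicontinuity,
$$v(x)\le\liminf_{j\to\infty} v(\xi_j)\le v(x^\lambda).$$
Thus $\lambda\in\Lambda$.

Suppose instead that $\lambda\in\Lambda$. By Step 1 and lower semicontinuity, almost every $x\in\Sigma_\lambda$ satisfies
$$v(x)<v(x^\lambda)\le\liminf_{j\to\infty} v(x^{\lambda_j}),$$
and so lies outside $\Sigma_{\lambda_j}^-$ for large $j$. The same is true of every $x$ with $r>\lambda$ or $x_n\le0$. All the sets $\Sigma_{\lambda_j}^-$ lie in one ball, so $|\Sigma_{\lambda_j}^-|\to0$ by dominated convergence. By Step 2, $\lambda_j\in\Lambda$ for large $j$. \hfill$\Box$

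\subsection{The Proof of Theorem \ref{main}}

Fix $x\in\R^n_+$ with $u(x)<\infty$, and let $y$ be any point with $y_n>x_n$. For large $k$, the center
$$z=x-k(y-x)$$
satisfies $z_n<0$, and $y=x^\lambda$ for $\lambda=\sqrt{k(k+1)}\,|y-x|$. Proposition \ref{mono} gives
$$k^{\frac{n-\alpha}{2}}u(x)\le(k+1)^{\frac{n-\alpha}{2}}u(y).$$
Letting $k\to\infty$, we obtain $u(y)\ge u(x)>0$. Therefore, by (\ref{ie}) and (\ref{div}),
$$u(x)\ge u^p(x)\int_{\{y_n>x_n\}}G(x,y)\,dy=\infty .$$
This contradiction proves Theorem \ref{main}. \hfill$\Box$

\begin{rem}\label{sharp}
We indicate why the local hypothesis must reach the boundary; nothing else depends on this remark. Take $p=\frac{n+\alpha}{n-\alpha}$ and $z=0$. For $v$ independent of $r$, (\ref{v}) is an equation on the upper half of the unit sphere. Its kernel is symmetric, positive, and at most $C|\theta-\omega|^{\alpha-(n-1)}$. Since $p$ is subcritical in dimension $n-1$, this kernel acts compactly from $L^{(p+1)/p}$ to $L^{p+1}$. Maximizing its quadratic form yields a positive solution $v$, which is bounded by the standard subcritical bootstrap. Then $|x|^{(\alpha-n)/2}v(x/|x|)$ solves (\ref{ie}) and is bounded on compact subsets of the open half space.
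\end{rem}

\section{From the Dirichlet Problem to the Integral Equation}

To prove Corollary \ref{cor}, it suffices to show that $u$ satisfies (\ref{ie}). As in \cite{CFY,FW}, we exhaust $\R^n_+$ by the balls
$$D_R=\{\phi_R>0\},\qquad \phi_R(x)=x_n-\frac{|x|^2}{2R},$$
and we use the Green--Poisson formula for a ball.

\begin{pro}[{\cite[Corollary 2.9]{FW}}]
Let $u\in\mathcal L_{\alpha/2}$ be bounded near $\overline{D_R}$, and let $(-\Delta)^{\alpha/2}u=f\in L^\infty(D_R)$ in the sense of distributions in $D_R$. Then, for almost every $x\in D_R$,
\begin{align*}
u(x)={}&\int_{D_R}H\big(|x-y|^2,4\phi_R(x)\phi_R(y)\big)f(y)\,dy\\
&+\phi_R(x)^{\alpha/2}\int_{\R^n\setminus D_R}\frac{c_{n,\alpha}\,u(y)}{|\phi_R(y)|^{\alpha/2}|x-y|^n}\,dy ,
\end{align*}
where $c_{n,\alpha}>0$.
\end{pro}

\noindent\textbf{Proof of Corollary \ref{cor}.} Take $f=u^p$ and let $R\to\infty$ through the integers. The first integral increases to the right side of (\ref{ie}). Hence, for almost every $x\in\R^n_+$, the second has a finite limit $\ell(x)\ge0$, and
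$$u(x)=\int_{\R^n_+}G(x,y)u^p(y)\,dy+\ell(x)\,x_n^{\alpha/2}.$$

Fix $M>0$ and let $R\ge2M$. On the part of $\R^n_+\setminus D_R$ where $|y|\le M$, both $y_n$ and $|\phi_R(y)|$ are at most $M^2/(2R)$, while $u$ is bounded and $\partial_n\phi_R\ge1/2$. Integrating first in $y_n$, we see that this part contributes $O(R^{\alpha/2-1})$ to the second integral, for fixed $x$. So only the region $|y|>M$ affects $\ell(x)$. Since $M$ is arbitrary and $|x-y|/|\tilde x-y|\to1$ as $|y|\to\infty$, we get $\ell(x)=\ell(\tilde x)$ for any two points at which $\ell$ is defined.

If this constant $\ell$ were positive, then $u\ge\ell$ almost everywhere in $\{y_n>1\}$, and the Green integral would diverge by (\ref{div}). Thus $\ell=0$, so $u$ solves (\ref{ie}) and Theorem \ref{main} applies. \hfill$\Box$

\end{document}
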